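\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bdy}{\partial}
\newcommand{\bsum}{\mathbin{\natural}}
\newcommand{\csum}{\mathbin{\#}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{Thm:Main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Tree-width of knot diagrams via re-embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Mesmay, Purcell, Schleimer, and Sedgwick proved that a knot with a diagram of small tree-width has either small bridge number or an essential planar meridional surface with few boundary components.  We give an elementary proof, which also halves the bound on the number of boundary components.  In place of thin position we use a short induction in the style of Fox's re-embedding theorem.
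\end{abstract}

\maketitle

\section{Introduction}

Many problems that are hard on general graphs become easy on graphs of bounded \emph{tree-width}.  Knot theory supplies examples: the Jones, Kauffman, and HOMFLY-PT polynomials can all be computed in polynomial time from diagrams of bounded tree-width~\cite{MM, Burton}.  This led Makowsky and Mari\~no, and also Burton, to ask whether every knot has such a diagram.  De Mesmay, Purcell, Schleimer, and Sedgwick~\cite{dMPSS} showed that some knots do not, by finding a topological consequence of small tree-width.  The purpose of this note is to give a simple proof of their main theorem, in the following form.  The terms are defined in Section~\ref{Sec:Background}.

\begin{mainthm}
Let $K$ be a knot, and suppose that some diagram of $K$ has tree-width at most $k$.  Then at least one of the following holds.
\begin{enumerate}
\item The exterior of $K$ contains an essential planar meridional surface with at most $4k+4$ boundary components.
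\item The bridge number of $K$ is at most $4k+4$.
\end{enumerate}
\end{mainthm}

The statement in~\cite{dMPSS} has $8k+8$ in the first alternative and $4k+4$ in the second, so it follows from this one.

Here is the plan.  Assume that the first alternative fails, and take any sphere meeting $K$ in at most $4k+4$ points.  Lemma~\ref{Lem:Reembed}, which is the heart of the proof, shows that one of its two sides can be replaced by a trivial tangle \emph{without changing the knot type}.  A tree-decomposition of the diagram provides a family of such spheres, cutting $S^3$ into pieces that each contain one crossing or at most $4k+4$ uncrossed arcs (Lemma~\ref{Lem:Curves}).  We make replacements until just one piece is left, surrounded by trivial tangles (Lemma~\ref{Lem:Piece}).  A bridge sphere is then in plain view.

As in~\cite{dMPSS}, torus knots give the following application.

\begin{corollary}
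Every diagram of the torus knot $T(p,q)$, with $p, q \geq 2$, has tree-width at least $\frac14 \min(p,q) - 1$.
\end{corollary}

\begin{proof}
The exterior has no essential meridional surface~\cite{Tsau}, and the bridge number is $\min(p,q)$~\cite{Schubert}.  Apply Theorem~\ref{Thm:Main}.
\end{proof}

\subsection{Relations with earlier work}

The proof in~\cite{dMPSS} passes from tree-width to carving-width~\cite{Bienstock}, applies a theorem of Seymour and Thomas~\cite{SeymourThomas} to realize a carving by curves, builds a multiple Heegaard splitting, and finishes with the thin position theorem of Hayashi and Shimokawa~\cite{HS}.  That last theorem carries the topological difficulty.  We use none of these tools.  Beyond routine facts about balls and disks, we need only the loop theorem and the additivity of knot genus, and these are applied only to the unknot.  We do keep two ideas from~\cite{dMPSS}: capping off curves in the diagram to obtain spheres, and joining balls together to obtain a bridge sphere.

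Lunel and de Mesmay~\cite{LdM} found another route to the torus knot examples, with the better lower bound $\frac13 \min(p,q)$.  Their theorem bounds tree-width from below by the representativity of the knot, and does not address the dichotomy above.  Like them, we choose a preferred side for each sphere of small weight.  For sweeps of $S^3$ by level spheres, dichotomies like that of Theorem~\ref{Thm:Main} are due to Thompson~\cite{Thompson}, Wu~\cite{Wu}, and Ozawa~\cite{Ozawa}, all using thin position.

Lemma~\ref{Lem:Reembed} is modelled on Fox's re-embedding theorem~\cite{Fox}, and more closely on its extension to non-Haken manifolds by Scharlemann and Thompson~\cite[Section~3]{ST}.  Trivial tangles play the role of their handlebodies, and the unknot plays the role of $S^3$.  Nogueira and Salgueiro~\cite[Sections~2 and~4]{NS} observe the case of two-strand tangles in the unknot, as well as a version of Lemma~\ref{Lem:Sum}(2) for tangles that embed in the unknot.

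\section{Background}
\label{Sec:Background}

We work in the piecewise linear category.  The three-sphere is oriented, and homeomorphisms of balls in $S^3$ preserve orientation.  Standard facts about knots can be found in~\cite{Rolfsen}.

\subsection{Graphs and diagrams}

\begin{definition}
A \emph{tree-decomposition} of a graph $G$ consists of a tree $\calT$ and, for each node $t$ of $\calT$, a \emph{bag} $V_t$ of vertices of $G$.  We require that the two ends of any edge share a bag, and that the nodes whose bags contain any given vertex span a non-empty subtree.  The \emph{tree-width} of $G$ is at most $k$ if there is a tree-decomposition in which no bag has more than $k+1$ vertices.
\end{definition}

A knot diagram is drawn on the equatorial sphere $S^2 \subset S^3$.  Following~\cite{dMPSS}, we subdivide its edges as needed to get a simple graph $G$, and the tree-width of the diagram is that of $G$.  So $G$ is connected and its vertices have degree two or four.  Fix small disjoint \emph{vertex disks} about the vertices.  Given finitely many disjoint simple closed curves in $S^2$, a \emph{region} is the closure of a component of their complement.

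\begin{lemma}
\label{Lem:Curves}
Suppose that $G$ has tree-width at most $k$.  Then there is a finite family of disjoint simple closed curves in $S^2$, transverse to $G$, such that
\begin{enumerate}
\item each vertex disk is a region,
\item every other region meets $G$ in at most $4k+4$ arcs, and
\item each curve meets $G$, and does so in at most $4k+4$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a tree-decomposition with bags of size at most $k+1$, and choose a root.  For a node $t$, let $G_t$ be the subgraph induced by the vertices that appear only in bags at or below $t$.  At the root this is all of $G$.  The graphs $G_s$, as $s$ ranges over the children of $t$, are disjoint subgraphs of $G_t$.

Let $E_t$ be the set of edges that have an end in $G_t$ but lie in none of these $G_s$.  We claim that each $e \in E_t$ has an end in $V_t$.  Some node has both ends of $e$ in its bag, and this node is at or below $t$.  If it is $t$ we are done.  Otherwise it is at or below a child $s$.  One end of $e$ is not in $G_s$, so this end also appears at a node that is not at or below $s$.  The path between the two nodes passes through $t$, proving the claim.  Thus $|E_t| \leq 4|V_t| \leq 4k+4$.

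Choose thin regular neighborhoods $N_t \subset S^2$ of the graphs $G_t$, making them slightly thicker as we move towards the root.  So the interior of $N_t$ contains the vertex disks of $G_t$ and the neighborhoods $N_s$ of the children, and the latter are pairwise disjoint.  Our curves are the boundary components of all the $N_t$ and of all the vertex disks.

Let $Y_t$ be $N_t$ minus the interiors of the children's neighborhoods and of the vertex disks.  Then $Y_t \cap G$ consists of one arc from each edge of $E_t$, and each such arc has at most one end on $\bdy N_t$.  Every region is a vertex disk, lies in some $Y_t$, or lies outside the neighborhood at the root and so misses $G$.  This gives the upper bounds.  Finally, discard any curve that misses $G$.  Since $G$ is connected, such a curve bounds a disk missing $G$, so the bounds are unaffected.
\end{proof}

\subsection{Tangles}

A \emph{tangle} is a three-ball together with finitely many disjoint properly embedded arcs, its \emph{strands}.  We use the same letter for the tangle and the ball.  A \emph{bigon} for a strand is an embedded disk bounded by that strand and an arc in the boundary sphere, and otherwise missing the strands and the sphere.  A tangle is \emph{trivial} if its strands have pairwise disjoint bigons.  Equivalently, it is homeomorphic to a row of semicircular \emph{caps} in the upper half-space of $S^3 = \RR^3 \cup \{\infty\}$.

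Suppose that a sphere $S$ meets a knot $K$ transversely.  Its \emph{weight} is the even number $|S \cap K|$.  When the weight is positive, $S$ divides $(S^3, K)$ into two tangles, the \emph{sides} of $S$.  If both are trivial then $S$ is a \emph{bridge sphere}.  The \emph{bridge number} of $K$ is half the least weight of a bridge sphere.

\begin{definition}
A \emph{closure} of a tangle $A \subset S^3$ is a knot that meets the ball $A$ in the given strands and meets the complementary ball in a trivial tangle.
\end{definition}

A tangle has many closures.  Homeomorphic tangles have the same closures up to isotopy, because a homeomorphism between balls extends over $S^3$.

The \emph{sum} $A_1 \bsum A_2$ of two tangles is formed by gluing them along boundary disks that miss the strands.  Up to homeomorphism it does not depend on the choice of disks, as a punctured sphere is connected.

\begin{lemma}
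\label{Lem:Sum}
Let $A_1$ and $A_2$ be tangles.
\begin{enumerate}
\item If $A_1$ and $A_2$ are trivial, then so is $A_1 \bsum A_2$.
\item If $K_i$ is a closure of $A_i$ for $i = 1, 2$, then some closure of $A_1 \bsum A_2$ is a connected sum $K_1 \csum K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose the gluing disks to miss the bigons.

For (2), draw $K_i$ with the strands of $A_i$ in the lower half-space and a row of caps in the upper half-space.  Place $K_1$ and $K_2$ on opposite sides of a vertical plane, with all caps in a single row.  The lower half-space is now a copy of $A_1 \bsum A_2$.  Replace the last cap of $K_1$ and the first cap of $K_2$ by two nested caps on the same four feet, as in Figure~\ref{Fig:Caps}.  The upper tangle is still trivial.  The vertical plane meets the resulting knot in two points and exhibits it as $K_1 \csum K_2$.
\end{proof}

\begin{figure}[ht]
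\centering
\begin{tikzpicture}[scale=0.6]
\foreach \s in {0,12}{
  \begin{scope}[xshift=\s cm]
    \draw (0,-1.4) rectangle (4,0);
    \draw (5,-1.4) rectangle (9,0);
    \node at (2,-0.7) {$A_1$};
    \node at (7,-0.7) {$A_2$};
    \draw[thick] (0.5,0) arc (180:0:0.5);
    \draw[thick] (7.5,0) arc (180:0:0.5);
    \draw[dashed] (4.5,-1.7) -- (4.5,2.4);
  \end{scope}}
\draw[thick] (2.5,0) arc (180:0:0.5);
\draw[thick] (5.5,0) arc (180:0:0.5);
\draw[->] (9.8,0) -- (11.2,0);
\draw[thick] (14.5,0) arc (180:0:2);
\draw[thick] (15.5,0) arc (180:0:1);
\end{tikzpicture}
\caption{Closures of $A_1$ and $A_2$ give a closure of $A_1 \bsum A_2$.}
\label{Fig:Caps}
\end{figure}

We will only form $K_1 \csum K_2$ when one summand is the unknot, so there is no need to orient our knots.

\subsection{Essential surfaces}

The \emph{exterior} $M$ of $K$ is the complement of an open tubular neighborhood of $K$.  A sphere $S$ of weight $m > 0$ gives a \emph{planar meridional surface} $F = S \cap M$ with $m$ boundary components.  We say that $S$, or $F$, is \emph{compressible} if there is a disk in $S^3 - K$ that meets $S$ exactly in its boundary, and this boundary separates the points of $S \cap K$.  A \emph{boundary compression} of $F$ is a disk $E \subset M$ whose boundary is the union of an essential arc $\alpha = E \cap F$ of $F$ and an arc $\beta = E \cap \bdy M$.  The surface $F$ is \emph{essential} if it is incompressible, has no boundary compression, and is not parallel into $\bdy M$.

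\begin{definition}
A knot is \emph{$n$--small} if every incompressible sphere of weight between $2$ and $n$ has weight two and has a trivial side.
\end{definition}

The next lemma is standard; we prove it for completeness.

\begin{lemma}
\label{Lem:Small}
The unknot is $n$--small for every $n$.  If the exterior of $K$ contains no essential planar meridional surface with at most $n$ boundary components, then $K$ is $n$--small.
\end{lemma}

\begin{proof}
The group of the unknot is cyclic.  So, by the loop theorem, a sphere of weight four or more is compressible.  A sphere of weight two writes the unknot as a connected sum, and both sides are trivial because genus is additive.

Now let $S$ be an incompressible sphere for $K$ of weight between $2$ and $n$.  By hypothesis $F = S \cap M$ is not essential.  So it has a boundary compression $E$; note that if $F$ is parallel into $\bdy M$ then it is an annulus and has one as well.  The arc $\beta$ lies in an annulus $Q \subset \bdy M$ surrounding a strand $\tau$ of one side of $S$.  If $\beta$ cut a disk off of $Q$, then the union of that disk with $E$, pushed off $\bdy M$, would compress $S$.  So $\beta$ crosses $Q$, and $E$ extends to a bigon for $\tau$.  The frontier of a neighborhood of this bigon, in that side, is a disk missing $K$ whose boundary encircles just the two ends of $\tau$.  This disk does not compress $S$.  Hence $S$ has weight two, and the side containing $\tau$ is trivial.
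\end{proof}

\section{Re-embedding}

We begin with a single sphere.  The proof of the theorem calls only for the closure isotopic to $K$; the second closure is what makes the induction work.

\begin{lemma}
\label{Lem:Reembed}
Suppose that $K$ is $n$--small and that $S$ is a sphere of weight between $2$ and $n$.  Then one side of $S$ has a closure isotopic to $K$, and the other side has a closure that is unknotted.
\end{lemma}

\begin{proof}
We induct on the weight of $S$, for all $n$--small knots at once.  If $S$ is incompressible then one side is a trivial tangle with one strand.  This side has an unknotted closure, and $K$ itself is a closure of the other side.

Otherwise, name the sides $A$ and $B$ so that $A$ contains a compressing disk.  Removing a neighborhood of this disk from $A$ leaves disjoint tangles $A_1$ and $A_2$, with $A \cong A_1 \bsum A_2$.  The spheres $\bdy A_1$ and $\bdy A_2$ have positive weight, smaller than that of $S$.

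Apply the induction hypothesis to $K$ and $\bdy A_1$.  We get a closure $K_1$ of $A_1$, and a knot $K'$ obtained from $K$ by replacing the strands in $A_1$ with a trivial tangle.  In some order, $K_1$ and $K'$ are isotopic to $K$ and to the unknot.  Either way $K'$ is $n$--small, by Lemma~\ref{Lem:Small}, and it still contains the tangle $A_2$.

Now apply the induction hypothesis to $K'$ and $\bdy A_2$.  We get a closure $K_2$ of $A_2$, and a knot $K''$ obtained from $K'$ by replacing the strands in $A_2$ with a trivial tangle.  In some order, $K_2$ and $K''$ are isotopic to $K'$ and to the unknot.

Thus one of the three knots $K_1$, $K_2$, $K''$ is isotopic to $K$, and the other two are unknotted.  So, in some order, $K_1 \csum K_2$ and $K''$ are isotopic to $K$ and to the unknot.  By Lemma~\ref{Lem:Sum}(2), the knot $K_1 \csum K_2$ is a closure of $A$.  The knot $K''$ agrees with $K$ in $B$, and meets $A$ in a sum of two trivial tangles.  By Lemma~\ref{Lem:Sum}(1), it is a closure of $B$.
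\end{proof}

Next we treat a finite family $\calS$ of disjoint spheres.  A \emph{piece} is the closure of a component of the complement of the spheres.  So each piece is obtained from $S^3$ by removing the interiors of some disjoint balls, its \emph{holes}.

\begin{lemma}
\label{Lem:Piece}
Suppose that $K$ is $n$--small and that every sphere of $\calS$ has weight between $2$ and $n$.  Then there are a piece $X$ and a knot $K^*$, isotopic to $K$, such that $K^*$ agrees with $K$ in $X$ and meets each hole of $X$ in a trivial tangle.
\end{lemma}

\begin{proof}
We maintain a knot $K^*$ isotopic to $K$ and a list of disjoint balls bounded by spheres of $\calS$.  Inside each listed ball $K^*$ is a trivial tangle, and outside them it agrees with $K$.  Start with $K^* = K$ and the empty list.

Suppose that some $S \in \calS$ is disjoint from the listed balls.  Its weight is the same for $K^*$ as for $K$.  By Lemma~\ref{Lem:Reembed} we may replace one side $B$ of $S$ by a trivial tangle without changing the isotopy class of $K^*$.  Add $B$ to the list and delete the listed balls lying inside $B$.  This reduces the number of spheres of $\calS$ that are disjoint from the listed balls.  When none remain, the listed balls are the holes of a piece.
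\end{proof}

The main theorem now follows quickly.

\begin{theorem}
\label{Thm:Main}
Let $K$ be a knot, and suppose that some diagram of $K$ has tree-width at most $k$.  Then at least one of the following holds.
\begin{enumerate}
\item The exterior of $K$ contains an essential planar meridional surface with at most $4k+4$ boundary components.
\item The bridge number of $K$ is at most $4k+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $n = 4k+4$ and assume that (1) fails.  By Lemma~\ref{Lem:Small}, the knot $K$ is $n$--small.

Let $G \subset S^2$ be the graph of the diagram.  Place $K$ so that it coincides with $G$ outside of small \emph{vertex balls}.  Each of these meets $S^2$ in a vertex disk and meets $K$ in a trivial tangle with one or two strands.  Take the curves given by Lemma~\ref{Lem:Curves}.  Cap them off with disjoint disks above $S^2$, and again with disjoint disks below $S^2$, using the boundaries of the vertex balls for the curves bounding vertex disks.  This gives a family $\calS$ of disjoint spheres, each of weight between $2$ and $n$.  Let $X$ and $K^*$ be as in Lemma~\ref{Lem:Piece}.

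If $X$ is a vertex ball then $\bdy X$ is a bridge sphere for $K^*$ of weight at most four, and we are done.

Otherwise, $S^2$ cuts $X$ into an upper ball $X^+$ and a lower ball $X^-$.  These meet in a region $R$, and $K^* \cap X$ consists of at most $n$ arcs in $R$.  Take a thin collar $R \times [0,1] \subset X^+$ of $R = R \times \{0\}$, with $\bdy R \times [0,1] \subset \bdy X$.  Consider the ball
\[
W = X^- \cup (R \times [0,1]).
\]
The strands $\alpha$ of $K^* \cap W$ have disjoint bigons $\alpha \times [0,1]$.  So $W$ is a trivial tangle with at most $n$ strands.

The other side of $\bdy W$ is made of the holes of $X$ together with what is left of $X^+$.  The latter is a ball that misses $K^*$ and meets each hole in one disk.  This side is therefore a sum of trivial tangles, and is trivial by Lemma~\ref{Lem:Sum}(1).  Hence $\bdy W$ is a bridge sphere for $K^*$ of weight at most $2n$.  As $K^*$ is isotopic to $K$, alternative (2) holds.
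\end{proof}

\end{document}
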